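# The Space Complexity of Streaming $k$-Matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a constant factor, the space needed to find a maximum-weight $k$-matching in one pass over a dynamic graph stream. With $n$ vertices and $W$ distinct weights it is
$$\Theta\big(W\,(k^2+k\log(2k)\log^2 n)\big)\ \text{bits}$$
whenever $Wk\le n^{1-\varepsilon}$. For unweighted graphs the formula holds for all $1\le k\le n/2$. The algorithm has polylogarithmic update time. For insert-only streams we also give a deterministic algorithm with $O(k^2)$ words of space and constant worst-case update time.

## 1. Introduction

The input is a simple graph $G$ on $V=[n]$ and an integer $1\le k\le n/2$. Weights are integers of $O(\log n)$ bits. A *dynamic stream* inserts absent edges and deletes present ones, and each update states the weight of its edge. Let $W$ be the number of distinct weights in the stream. The task is to output a maximum-weight matching with exactly $k$ edges, or to report that no $k$-matching exists.

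### Previous results

Chitnis et al. [4] gave an $\tilde O(Wk^2)$-space algorithm for dynamic streams, under the promise that all matchings have at most $k$ edges. They also gave an $\Omega(k^2)$ lower bound. Chen, Huang, Kanj and Xia [2] removed the promise while keeping polylogarithmic update time. Their algorithm uses $O(Wk^2\log^2 n\log^5 k)$ bits and fails with probability $O(1/(k^3\log 2k))$. The later version [3], with Li, also has space $Wk^2\operatorname{polylog}n$.

To our knowledge these are the best bounds for the problem. All these algorithms keep at least $\Omega(k^2)$ $\ell_0$-samplers per weight. Assadi and Shah [1] removed such polylogarithmic overhead for a different problem, $\alpha$-*approximate* unweighted matching, obtaining $O(n^2/\alpha^3)$ bits.

For insert-only streams, [2, 3] give a randomized algorithm with failure probability $\delta$, space $O(k^2\log\frac1\delta)$ words and update time $O(\log\frac1\delta)$. The deterministic algorithm of Fafianie and Kratsch [8] handles unweighted graphs with update time $O(\log k)$.

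### New results

**Theorem 1.** Let $n^{-O(1)}\le\delta\le 1/3$ and $\lambda=\Theta(\log(k/\delta))$. There is a one-pass algorithm for dynamic streams that is correct with probability at least $1-\delta$ and uses
$$O\big(W(k^2+k\lambda\log^2 n+k\lambda^{O(1)}\log n)\big)\ \text{bits},$$
including random seeds and query workspace. Its worst-case update time is $\operatorname{polylog}n$ and its query time is $W\operatorname{poly}(k,\log n)$.

For $\delta=(3k)^{-c}$, with any constant $c\ge1$, the space is $O(W(k^2+k\log(2k)\log^2n))$. This is because $\lambda^{O(1)}\log n\le\log^2n+\lambda^{O(1)}=O(\log^2n+k)$. For $\delta=n^{-c}$ the space is $O(W(k^2+\operatorname{polylog}n))$.

**Theorem 2.** Every one-pass algorithm for dynamic streams that is correct with probability at least $2/3$ uses

- (a) $\Omega(Wk^2)$ bits, if $Wk\le n/2$;
- (b) $\Omega(Wk\log(2k)\log^2n)$ bits, if $Wk\le n^{1-\varepsilon}$ for a fixed $\varepsilon>0$.

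These two theorems give the formula in the abstract. (If $W=1$ and $k>\sqrt n$, part (a) suffices.) In particular, once $k\ge\log^2n\log\log n$, the space drops from $Wk^2\operatorname{polylog}n$ to $O(Wk^2)$ bits. This is less than the space needed to list the edges of a kernel with $k^2$ edges per weight.

**Theorem 3.** For insert-only streams there is a deterministic algorithm with $O(k^2)$ words of space and $O(1)$ worst-case update time.

Two qualifications apply. The error in Theorem 1 is two-sided, whereas [2] states a one-sided guarantee. Also, the appendix of [3] studies lower bounds for the weighted problem under a specially defined notion of parameterized lower bound, so we do not claim as new that some dependence on $W$ is necessary. The contribution of Theorem 2 is a tight bound for each triple $(n,k,W)$.

### Methods and credit

The upper bound has three parts.

1. A binary sketch lets the decoder erase $O(k)$ vertices chosen after the stream (Section 3). It develops the sparse-neighbourhood recovery idea of [1].
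2. Degree halving lets many maximal-matching computations share one such sketch (Section 4). This uses random vertex partitions, in the spirit of [4, 5].
3. An exchange argument obtains an exact optimum from $O(\log 2k)$ rounds of maximal matchings (Section 5).

The proof of Theorem 2(b) builds on the encoding argument with random masking of Kapralov et al. [10]. Nelson and Yu [12] showed, for spanning forests, that solving many instances at once costs an extra logarithmic factor. We obtain that factor by a martingale argument that also sums over the weights.

## 2. Tools

Let $\kappa$ be the power of two in $[22k,44k)$, so $\kappa\ge32$. Put $\lambda=\lceil c_0\log(k/\delta)\rceil\ge4$ and $\Delta=2\lambda^2$. A probability is *negligible* if it is $O((k\lambda)^{O(1)}2^{-\lambda})$, with constants independent of $c_0$. For large enough $c_0$, a negligible probability is at most $\delta$.

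A $d$-wise independent function from $V$ to a set of size $2^a$ can be stored in $O(d(a+\log n))$ bits and evaluated in time polynomial in that length. A *random partition* into $g$ classes, where $g$ is a power of two, means the fibres of a $2\lambda$-wise independent function $V\to[g]$.

**Lemma 4.** Fix two classes of a random partition into $g$ classes, possibly the same class. Each of the following events has probability at most $2^{-\lambda}$.

1. The first class contains at least $2|Z|/g+\lambda$ elements of a fixed set $Z$.
2. A fixed graph with $m$ edges has a matching of size at least $4m/g^2+\lambda$ between the two classes.

*Proof.* Count ordered $\lambda$-tuples of distinct elements, or of disjoint edges, that land as described. The expected count is at most $a^\lambda$, where $a=|Z|/g$ or $a=2m/g^2$ respectively. In the stated event the count exceeds $(2a)^\lambda$. Apply Markov's inequality. ∎

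The next construction is standard.

**Lemma 5 (sampler).** A sketch of $O(\ell\log n)$ bits can return, with probability at least $1/8$, an edge of any graph with between $1$ and $2^\ell$ edges. It never returns a non-edge.

*Proof.* For $j=1,\dots,\ell+1$, sample vertex pairs pairwise independently at rate $2^{-j}$. Maintain the number of sampled edges and the sum of their names. If some count is $1$, return the corresponding sum. If there are $m$ edges and $1/4<m2^{-j}\le1/2$, the $j$-th count is $1$ with probability at least $m2^{-j}(1-m2^{-j})\ge1/8$. ∎

We also use syndrome decoding of BCH codes [6]. For $t\le n^{O(1)}$ there is an explicit binary matrix $P$ with $O(t\log n)$ rows and $n$ columns such that every $x\in\mathbb F_2^n$ with at most $t$ nonzero entries can be recovered from $Px$. Recovery, and computing a column of $P$, take time $\operatorname{poly}(t,\log n)$ and space $\operatorname{poly}(t)\log n$.

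## 3. A sketch that can erase vertices

Let $H$ be an unweighted graph on $V$. A *request* specifies a subgraph $\Gamma$ of $H$, called its *target*. There are two types.

- **Type I** is a set $C\subseteq V$. The target is $H-C$.
- **Type II** is a vertex cover $C$ of $H$ together with a set $U\subseteq C$. The target consists of the edges between $U$ and $V\setminus C$.

A request is *$s$-light* if $|C|\le s$ and its target has maximum degree at most $\Delta$ and at most $s\Delta$ edges. The rest of $H$ is unrestricted.

**Lemma 6 (erasure sketch).** For $1\le s\le3\kappa+\lambda$ there is a sketch of $O(s^2+s\lambda^{O(1)}\log n)$ bits, with polylogarithmic update time, that has the following properties.

(a) For any fixed $s$-light request, it returns the target except with negligible probability. If the target has no edges, it always returns no edges.

(b) Fix $C$ with $|C|\le s$. Outside a negligible event that depends only on $C$ and the seed, the following holds for every $H$ with vertex cover $C$: if $u,v\in C$ have no neighbours outside $C$, the sketch determines whether $uv\in H$.

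*Proof.* **The sketch.** Put $\beta=\lambda\Delta$ and $t=20\beta^2\Delta^2$. Let $q$ be the least power of two with $q\ge s/\beta$ and $q^2\ge s\Delta$. Choose a random partition $V_1,\dots,V_q$ and, independently, an $8\beta$-wise independent function $r:V\to\mathbb F_2^{9\beta}$.

Let $R_i$ be the $9\beta\times n$ matrix whose column $v$ is $r(v)$ for $v\in V_i$ and zero otherwise. Stack the $R_i$ to form $R$. Let $A$ be the adjacency matrix of $H$ over $\mathbb F_2$, with columns $a_v$. We store
$$RAR^{\mathsf T}\qquad\text{and}\qquad PAR^{\mathsf T}.$$
The matrix $R$ has $O(s+\beta\sqrt{s\Delta})$ rows, which gives the space bound. An update flips two entries of $A$. Columns of $R$ and $P$ have polylogarithmically many nonzero entries, which gives the update time.

**Erasing $C$.** Consider the condition
$$\text{for every } i,\text{ the vectors } r(c),\ c\in C\cap V_i,\text{ are linearly independent.}\tag{1}$$
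If $|C|>s$ or (1) fails, return no edges. Otherwise, take a left inverse in each class. This gives a matrix $\Lambda$, with nonzero rows only at $C$, such that $\Pi=\Lambda R$ satisfies $\Pi e_c=e_c$ for $c\in C$, and $\Pi e_v$ is supported on $C\cap V_i$ for $v\in V_i$. Put $Q=I-\Pi$. Then:

- $Qx$ agrees with $x$ outside $C$, and $Qx=0$ if $x$ is supported on $C$.
- For $v\in V_i\setminus C$, the vector $Qe_v$ is supported on $\{v\}\cup(C\cap V_i)$.
- For $u\in C$, the row $\pi_u$ of $\Pi$ agrees with $e_u$ on $C$.

**Good events.** For an $s$-light request with target $\Gamma$, let $Y_{ij}$ be the set of vertices in $V_i$ that have a $\Gamma$-neighbour in $V_j$. Except with negligible probability, the following hold for all $i,j$.

- (E1) $|C\cap V_i|\le3\beta$.
- (E2) $V_i$ contains at most $5\beta\Delta$ non-isolated vertices of $\Gamma$.
- (E3) $|Y_{ij}|\le5\beta$.
- (E4) The vectors $r(u)$, $u\in(C\cap V_i)\cup Y_{ij}$, are linearly independent.

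Lemma 4 gives (E1) and (E2) directly. It also bounds every matching of $\Gamma$ between $V_i$ and $V_j$ by $4+\lambda\le2\lambda$. The edges between these classes therefore have a vertex cover of size at most $4\lambda$, and they touch at most $4\lambda(\Delta+1)\le5\beta$ vertices. This is (E3). Given (E1) and (E3), statement (E4) concerns at most $8\beta$ independent uniform vectors in $\mathbb F_2^{9\beta}$. It fails with probability at most $2^{-\beta}$ for each pair $i,j$.

**Part (b).** The same argument, using only $C$, shows that (1) fails with negligible probability. The value $\pi_u^{\mathsf T}A\pi_v$ is an entry of $\Lambda(RAR^{\mathsf T})\Lambda^{\mathsf T}$, so it is known. It involves only entries $A_{xy}$ with $x\in\{u\}\cup(V\setminus C)$ and $y\in\{v\}\cup(V\setminus C)$. By hypothesis all of these vanish except possibly $A_{uv}$. Hence the value equals $A_{uv}$.

**Part (a).** We can compute
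$$PQAR^{\mathsf T}=PAR^{\mathsf T}-P\Lambda\,RAR^{\mathsf T}.$$
So for any given linear combination $z$ of rows of $R$, we know $P(QAz)$. If $QAz$ has at most $t$ nonzero entries, we recover it and thereby learn $Az$ outside $C$.

For type II, take $z=\pi_u$ for each $u\in U$. For $x\notin C$, the vector $a_x$ is supported on $C$, so $Qa_x=0$. Therefore $QA\pi_u=Qa_u$. This vector has at most $\Delta(3\beta+1)\le4\beta\Delta$ nonzero entries, and it reveals the neighbours of $u$ outside $C$.

For type I, let $z$ range over the rows of $R_iQ=R_i-(R_i\Lambda)R$. Each such row is supported on $V_i\setminus C$. For $u\notin C$, the vector $Qa_u$ has at most $4\beta\Delta$ nonzero entries, and it is zero if $u$ is isolated in $\Gamma$. By (E2), $QAz$ has at most $t$ nonzero entries. We thus learn, as a sparse list, all the vectors
$$y_{i,v}=R_iQa_v=\sum_{u\in N_\Gamma(v)\cap V_i}R_iQe_u\qquad(v\notin C).\tag{2}$$

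For $v\in V_j$, this sum runs over a subset of $Y_{ij}$. The vector $R_iQe_u$ equals $r(u)$ plus a combination of the $r(c)$ with $c\in C\cap V_i$. By (E4), the vectors $R_iQe_u$, $u\in Y_{ij}$, are therefore linearly independent. It follows that
$$Y_{ji}=\{v\in V_j\setminus C: y_{i,v}\ne0\},$$
so we know all the sets $Y_{ij}$. Solving the linear system (2), which has a unique solution over $Y_{ij}$, then gives $N_\Gamma(v)\cap V_i$.

If the target is empty, every vector $QAz$ used above is zero, whether or not (E1)–(E4) hold. The decoder stores only the nonzero rows of $\Lambda$ and sparse lists, so it works within the stated space. If decoding is inconsistent or produces more than $s\Delta$ edges, it returns no edges. ∎

## 4. Making a request light

Let $M$ be a matching in the target $\Gamma$ of a request. Replace $C$ by $C\cup V(M)$ and, for type II, replace $U$ by $U\setminus V(M)$. This *residual request* has the same type, and its target is $\Gamma-V(M)$.

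**Lemma 7 (matcher).** For $\ell=O(\log n)$ there is a sketch of
$$O(\kappa^2/\lambda+\kappa\lambda\ell\log n+\kappa\lambda^{O(1)}\log n)$$
bits, with polylogarithmic update time, that has the following property. Fix a request with $|C|\le\kappa$ and at most $2^\ell$ target edges. Except with negligible probability, the sketch returns a matching of the target that either has $\kappa$ edges or leaves a $3\kappa$-light residual request. On an empty target it always returns the empty matching.

*Proof.* We build the matching in *steps*. Each step has its own randomness and is applied to the current residual request, whose target we call $\Gamma$. We truncate and stop on reaching $\kappa$ edges, so $|C|\le3\kappa$ throughout.

Call $\Gamma$ *$D$-sparse* if it has maximum degree at most $D$ and at most $\kappa D$ edges. Call it *$D$-big* if it has a subgraph with exactly $\kappa D$ edges and maximum degree at most $2D$.

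The first *scale* is $D=4\kappa$. The later scales are $2\kappa,\kappa,\dots$, as long as $D\ge\lambda^2$. We will show that $O(\lambda)$ steps at scale $D$ make $\Gamma$ $D$-sparse. The last scale is less than $\Delta$, so the final request is $3\kappa$-light.

A step at scale $D$ uses a random partition into $g=64D$ classes. It keeps one sketch of $H[S]$ for each class $S$. These sketches share a seed that is independent of the partition.

**Steps at the first scale.** The sketches are the samplers of Lemma 5. Call $S$ *clean* if $S\cap C$ is empty (type I), or consists of one vertex, which lies in $U$ (type II). In a clean class, all edges of $H[S]$ belong to $\Gamma$. The step returns the edges found by the samplers of the clean classes.

**Steps at later scales.** Here $\Gamma$ is already $2D$-sparse. The sketches are those of Lemma 6, with $s=\lceil6\kappa/g\rceil+\lambda$. By Lemma 4, except with negligible probability every class $S$ satisfies:

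- $|C\cap S|\le s$;
- $\Gamma[S]$ has maximum degree at most $4D/g+\lambda\le2\lambda$;
- every matching of $\Gamma[S]$ has at most $8\kappa D/g^2+\lambda\le s$ edges.

Then $\Gamma[S]$ has at most $4\lambda s\le s\Delta$ edges. The request restricted to $S$ is thus $s$-light, and we recover $\Gamma[S]$. The step returns the isolated edges of all the graphs $\Gamma[S]$. Given the past, recovery fails with negligible probability. It therefore suffices to analyse the process in which recovery is always exact.

**Progress.** Let $\gamma=2^{-12}$. We claim that, conditioned on the past, each step at scale $D$ satisfies:

- (P1) If $\Gamma$ is $D$-big, the step returns at least $\gamma\kappa$ edges with probability at least $\gamma$.
- (P2) Otherwise, at most $4\kappa$ vertices have degree above $D$, and each of them is matched with probability at least $\gamma$.

For (P1), let $\Gamma'$ be a subgraph witnessing that $\Gamma$ is $D$-big. Let $Y$ count the edges of $\Gamma'$ that lie inside a class. Its mean is $\mu=\kappa/64\ge1/2$. The indicators are pairwise independent, so $\mathbb EY^2\le\mu+\mu^2\le3\mu^2$.

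At a later scale, let $X$ count the returned edges that belong to $\Gamma'$. Given that an edge lies inside a class, it is isolated there with probability at least $1-4D/g\ge1/2$.

At the first scale, let $X$ count the edges $e\in\Gamma'$ that lie in a class containing no vertex of $C\setminus e$ and no other edge of $\Gamma'$, and whose class sampler succeeds. These classes are clean and distinct. Given that $e$ lies inside a class, the two exclusions hold with probability at least
$$1-3\kappa/g-4D/g-\kappa D/g^2\ge1/2.$$

In both cases the step returns at least $X$ edges, $X\le Y$, and $\mathbb EX\ge\mu/16$. The Paley–Zygmund inequality gives $\Pr[X\ge\mu/32]\ge1/3072$. This proves (P1).

For (P2), let $Z$ be the set of vertices of degree above $D$. At a later scale, $\Gamma$ has at most $2\kappa D$ edges, so $|Z|\le4\kappa$. Each edge at $v\in Z$ is returned with probability at least $1/(2g)$, and these events are disjoint. So $v$ is matched with probability at least $1/128$.

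At the first scale we have $|Z|<2\kappa$. Otherwise, choose $2\kappa$ vertices of $Z$, and for each of them $2\kappa$ edges to unchosen vertices. These edges would show that $\Gamma$ is $D$-big. Also, $\Gamma-Z$ has fewer than $\kappa D$ edges, again because $\Gamma$ is not $D$-big.

Fix $v\in Z$ and a set $J$ of $2\kappa$ neighbours of $v$ outside $Z$. For $u\in J$, consider the event that $u$ and $v$ share a class that contains no other vertex of $Z\cup C\cup J$ and no edge of $\Gamma-Z$. Its probability is at least
$$\frac1g\Big(1-\frac{7\kappa}g-\frac Dg-\frac{\kappa D}{g^2}\Big)\ge\frac1{2g}.$$
These events are disjoint. In each of them the class is clean and all its edges meet $v$. So $v$ is matched with probability at least $\frac{2\kappa}{2g}\cdot\frac18\ge\gamma$. This proves (P2).

**Completing a scale.** Perform $1/\gamma+1$ runs of $\lambda/\gamma$ steps each. By (P1), the probability that $\Gamma$ stays $D$-big throughout a run while the run gains fewer than $\gamma\kappa$ edges is at most $e^{-\lambda}$. So, except with negligible probability, after $1/\gamma$ runs we have either stopped or $\Gamma$ is no longer $D$-big. Deleting vertices cannot make it $D$-big again.

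By (P2), the last run removes all degrees above $D$, except with probability $4\kappa e^{-\lambda}$. A graph of maximum degree at most $D$ that is not $D$-big is $D$-sparse.

**Space.** The first scale uses $O(\lambda\kappa\ell\log n)$ bits. A later step uses
$$g\cdot O(s^2+s\lambda^{O(1)}\log n)=O(\kappa^2/D+\kappa\lambda^{O(1)}\log n)$$
bits. There are $O(\lambda)$ scales with $O(\lambda)$ steps each, and $\sum1/D\le2/\lambda^2$ over the later scales. This gives the stated bound.

An update touches at most one class per step. The claim about empty targets follows from Lemmas 5 and 6. ∎

## 5. Proof of Theorem 1

Add the same large constant to all weights, so that among matchings with at most $k$ edges a larger matching is always heavier. Call a matching *optimal* in a graph if it has maximum weight among the matchings with at most $k$ edges. It suffices to find an optimal matching of $G$.

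### 5.1 An exchange lemma

**Lemma 8.** Let $M$ be optimal in a subgraph $F$ of a weighted graph $G^*$. Suppose some optimal matching of $G^*$ has at most $s$ edges outside $F$. Then some optimal matching $N$ of $G^*$ satisfies $|V(N)\setminus V(M)|\le2s$.

*Proof.* Among the optimal matchings of $G^*$ with at most $s$ edges outside $F$, choose $N$ to minimize the size of the symmetric difference $M\oplus N$. Call a component of $M\oplus N$ *inner* if it lies in $F$. At most $s$ components are not inner.

Let $X$ be a nonempty union of inner components. Then $M\oplus X$ and $N\oplus X$ cannot both have at most $k$ edges. If they did, optimality of $M$ in $F$ would give $\operatorname{wt}(N\oplus X)\ge\operatorname{wt}(N)$, contradicting the choice of $N$.

The *surplus* of a component is its number of $N$-edges minus its number of $M$-edges. By the previous paragraph, no inner component has surplus $0$, and no two inner components have opposite surpluses.

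If all inner components have surplus $-1$, they contain no vertex of $V(N)\setminus V(M)$. Every other component contains at most two such vertices, and we are done.

Otherwise there is an inner component, and all inner components have surplus $+1$. Taking one of them as $X$ shows that $|M|=k\ge|N|$. Inner components now contain no vertex of $V(M)\setminus V(N)$. Hence $|V(N)\setminus V(M)|\le|V(M)\setminus V(N)|\le2s$. ∎

### 5.2 What is stored

Let $G_w$ be the graph of edges of weight $w$, and let $\rho=\lceil\log_2k\rceil+1$. For each $G_w$ we keep:

- one *main sketch*, from Lemma 6 with $s=3\kappa$;
- two matchers with $\ell=\lceil2\log_2n\rceil$, for Stages 1 and 4;
- $4\rho$ matchers with $\ell=3\log_2\kappa$, for Stage 3;
- $\lambda$ random partitions into $\kappa$ classes, with the number of edges inside each class, for Stage 2.

All main sketches use the same seed. All other seeds are independent across weights and across the listed structures. Since $\rho=O(\lambda)$, the space is as claimed in Theorem 1.

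The structures for a weight are created when it first appears and are found through a balanced search tree. Their seeds have polylogarithmic total length, and their arrays are initialized lazily. So the worst-case update time is polylogarithmic.

A *call* on $G_w$ runs a previously unused matcher on a request. If it returns fewer than $\kappa$ edges, we recover the residual target from the main sketch and extend the matching greedily. A successful call thus returns a matching of the target that is maximal or has $\kappa$ edges.

We first describe the query assuming that nothing fails. The failure probability is bounded in Section 5.4.

### 5.3 The query

**Stage 1: a vertex cover.** Start with $M_0=\emptyset$ and go through the weights in decreasing order. For weight $w$, make a type I call on $G_w$ with $C=V(M_0)$. Add the returned edges to $M_0$, and end the stage as soon as $|M_0|=2k$.

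Call $w$ *heavy* if it was processed and $|M_0|<2k$ afterwards. Let $C_0$ be the final $V(M_0)$. By maximality, $C_0$ covers all edges of heavy weight, and $|C_0|\le4k$.

Some optimal matching of $G$ uses only heavy edges and edges of $M_0$. Indeed, if any other edge $e$ exists, then $|M_0|=2k$ and every edge of $M_0$ weighs at least as much as $e$. The other edges of a matching containing $e$ meet at most $2k-2$ edges of $M_0$. So $e$ can be replaced by an edge of $M_0$.

**Stage 2: vertices of large degree.** For heavy $w$, say that $v\in C_0$ is *certified at $w$* if, in one of the $\lambda$ partitions for $G_w$, the class of $v$ contains at least $\kappa$ edges and no other vertex of $C_0$. This implies $\deg_{G_w}(v)\ge\kappa$.

Conversely, suppose $\deg_{G_w}(v)\ge2\kappa^2$. By a union bound and Chebyshev's inequality, each partition certifies $v$ with probability at least $1-4k/\kappa-2/\kappa\ge1/2$.

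Let $\omega(v)$ be the largest weight at which $v$ is certified, or $-\infty$ if there is none. For each $v$, apply the last bound to the largest heavy weight at which its degree is at least $2\kappa^2$. Except with probability $4k2^{-\lambda}$, we obtain
$$w\text{ heavy and }w>\omega(v)\ \Longrightarrow\ \deg_{G_w}(v)<2\kappa^2.\tag{3}$$

For each $v$ with $\omega(v)>-\infty$, create a new vertex $v'$ and a *virtual edge* $vv'$ of weight $\omega(v)$. Let $G^*$ consist of the heavy edges, $M_0$, and the virtual edges. By Stage 1, the optimum of $G^*$ is at least that of $G$.

**Stage 3: an optimal matching of $G^*$.** Start with $M=\emptyset$ and perform the following round $\rho$ times.

1. Set $C=C_0\cup(V(M)\cap V)$. Give each $v\in C_0$ an empty *star*.
2. For each heavy $w$, in decreasing order, do the following four times.
   - Let $U$ be the set of $v\in C_0$ with $\omega(v)<w$ whose star has fewer than four edges.
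   - Make a type II call on $G_w$ with $(C,U)$.
   - Add each returned edge to the star of its end in $U$, and add its other end to $C$.

   Say that $v\in C_0$ is *$w$-full* if $\omega(v)\ge w$, or if its star has four edges after these four calls.
3. Let $F$ consist of $M_0$, the virtual edges, the star edges, and, for each heavy $w$, all edges of $G_w$ with no $w$-full end. Replace $M$ by an optimal matching of $F$.

The calls satisfy the hypotheses of Lemma 7. We have $|C|\le6k+16k\le\kappa$, and by (3) each target has at most $8k\kappa^2\le\kappa^3$ edges. Each returned matching is maximal, because $|U|<\kappa$.

To compute $F$, consider the final set $C$ of the round. A vertex $v\in C$ that is not $w$-full has no $G_w$-neighbour outside $C$. If $v\notin C_0$, this holds because $C_0$ is a cover. If $v\in C_0$, then $v$ belonged to $U$ in all four calls for $w$ and was unmatched in at least one, so it holds by maximality.

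Every edge of $G_w$ meets $C_0$. An edge of $G_w$ with no $w$-full end therefore has both ends in $C$. Lemma 6(b) reads all these edges from the main sketch.

**Claim.** After $\rho$ rounds, $M$ is optimal in $G^*$.

*Proof.* At the start of a round, let $d$ be the minimum of $|V(N)\setminus V(M)|$ over the optimal matchings $N$ of $G^*$, and let $N$ attain it. Each edge $e\in N\setminus F$ has a heavy weight $w$ and a $w$-full end $v_e$. The vertices $v_e$ are distinct. Treat all these edges simultaneously, as follows.

- If $\omega(v_e)\ge w$, replace $e$ by the virtual edge at $v_e$.
- Otherwise the star of $v_e$ has four edges, each of weight at least $w$. If one of its leaves is outside $V(N)$, replace $e$ by that star edge.

The new endpoints are distinct and lie outside $V(N)$. So the result is again an optimal matching.

An edge $e$ is left unreplaced only if all four leaves of the star of $v_e$ lie in $V(N)$. The stars are disjoint and their leaves lie outside $V(M)$. Hence at most $\lfloor d/4\rfloor$ edges of the new matching lie outside $F$.

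By Lemma 8, the next value of $d$ is at most $d/2$. Moreover, if $d<4$, then $F$ contains an optimal matching of $G^*$, so the new $M$ is optimal in $G^*$. Initially $d\le2k$, so $d\le2$ at the start of round $\rho$. ∎

**Stage 4: replacing virtual edges.** Process the heavy weights $w$ one at a time. Let $U$ be the set of real ends of the virtual edges of weight $w$ in $M$. Make a type II call on $G_w$ with this $U$ and with $C=C_0\cup(V(M)\cap V)$, for the current $M$.

At most $7k$ vertices are in $C$ or newly matched, while each $v\in U$ has at least $\kappa$ neighbours in $G_w$. By maximality, all of $U$ is matched. Replace the virtual edges of weight $w$ by the returned edges.

The final $M$ is a matching of $G$ with at most $k$ edges, and its weight is the optimum of $G^*$. It is therefore optimal in $G$. Output it if it has $k$ edges, and otherwise report that no $k$-matching exists.

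### 5.4 Failure probability and query cost

The main sketches are queried adaptively. To handle this, consider an *ideal execution* in which an oracle correctly answers every query to a main sketch. Halt it if a matcher fails or (3) is violated. This execution does not depend on the main seed.

Each matcher is independent of the request it receives, and it cannot fail on an empty target. A successful call with a nonempty target returns an edge. The number of such calls is therefore at most $2k$ in Stage 1, at most $16k$ in each round of Stage 3, and at most $k$ in Stage 4. So the ideal execution halts early with negligible probability, regardless of $W$.

Now fix all seeds except the main one, so that the ideal execution completes. Its requests to the main sketches are then fixed and $3\kappa$-light, and only $O(k\rho)$ of them have nonempty targets. Its uses of Lemma 6(b) involve only $\rho$ sets $C$. By Lemma 6, the main sketches answer all these queries correctly except with negligible probability. In that case, by induction over the queries, the real execution equals the ideal one. The total failure probability is at most $\delta$.

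Finally, $F$ has $O(k)$ vertices. We store it as a matrix of weight indices, using $O(k^2\log(W+1))=O(Wk^2)$ bits. Edmonds' algorithm [7] finds an optimal matching in polynomial time by repeatedly scanning this matrix. It needs $O(k)$ further words for the matching, alternating forest, blossoms and dual variables. All other decoding takes time $\operatorname{poly}(k,\log n)$ per weight. This proves Theorem 1. ∎

## 6. Proof of Theorem 2

### Part (a)

In Augmented Indexing, Alice holds $N$ bits. Bob holds an index and all earlier bits, and must output the indexed bit. One-way protocols with success probability $2/3$ need $\Omega(N)$ bits [11].

Let $q=\lceil k/2\rceil$. Alice encodes $Wq^2$ bits as $W$ vertex-disjoint bipartite graphs, each with $q$ vertices per side. The $w$-th graph has weight $w$, and bits of heavier graphs come earlier. She inserts the edges and sends the memory state to Bob.

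Suppose Bob's bit is the pair $uv$ in graph $w$. He deletes all heavier graphs. He adds a pendant edge of weight $w$ at each of the other $2q-2$ vertices of graph $w$. If $k$ is even, he also adds one isolated edge of weight $w$. This gives $k-1$ disjoint new edges, and the construction uses at most $2Wk$ vertices.

If $uv$ is present, the optimum is $kw$, so an optimal $k$-matching uses only edges of weight $w$. The weight-$w$ edges other than $uv$ have a vertex cover of size $k-1$. Hence a correct output contains $uv$ exactly when Bob's bit is $1$. ∎

### Part (b)

We may assume that $n$ is large. Suppose the algorithm uses $b$ bits.

**The instance.** Put $t=\lfloor\frac13\log_2\frac n{2Wk}\rfloor=\Omega(\log n)$ and $p=2^t$. For each $(w,a)\in[W]\times[k]$, take a separate centre and $p^3$ potential leaves indexed by $[p]\times[p^2]$. This uses at most $n$ vertices.

For each *position* $j\in[p]$, choose an independent uniform *symbol* $x_{w,a,j}\in[p^2]$. Join the centre of star $(w,a)$ to the leaf $(j,x_{w,a,j})$ by an edge of weight $w$. The array $x$ has entropy $2tWkp$.

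Let $m=\frac14\ln k$ if $k\ge72^2$, and $m=1/20$ otherwise. Define $s_1=\lceil m\rceil$ and $s_{r+1}=\lceil e^{1/m}s_r\rceil$. Let $T$ be the last index with $s_T\le p$. Since $s_r\ge m$, we have $s_{r+1}\le e^{2/m}s_r$. Therefore
$$T\ge\tfrac m2\ln(p/s_1)=\Omega(\log(2k)\log n).$$
Let $\nu$ be the distribution that picks a uniform $r\in[T]$ and then a uniform $s_r$-subset of $[p]$.

The stream first inserts all edges, reaching a memory state $\sigma$. Then we pick a uniform $w\in[W]$ and independent sets $S_1,\dots,S_k\sim\nu$. The stream deletes all edges heavier than $w$ and, in each star $(w,a)$, the edges at positions outside $S_a$. A correct output has exactly one surviving edge from each star $(w,a)$.

Fix the algorithm's coins so that it succeeds with probability at least $2/3$ on this distribution. Let $\phi_a=\phi_a(S_a,\dots,S_k)$ be its success probability conditioned on $x,w,S_a,\dots,S_k$. The sequence $\phi_{k+1},\dots,\phi_1$ is a martingale in $[0,1]$, so
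$$\mathbb E\phi_a\ge\tfrac23,\qquad\sum_{a=1}^k\mathbb E(\phi_a-\phi_{a+1})^2\le\tfrac14.\tag{4}$$
Given $x,w,S_{a+1},\dots,S_k$, call a set $S$ *good for $a$* if $\phi_a(S,S_{a+1},\dots,S_k)\ge1/6$.

**An encoding of $x$.** The encoder and decoder share $S_1,\dots,S_k$ and further randomness, all independent of $x$. The encoder writes $\sigma$ and then processes $w=W,\dots,1$.

For each $w$, it first writes the symbols at positions outside $S_a$, for all $a$. It then processes $a=1,\dots,k$. Starting from $S=S_a$, it removes positions from $S$ one at a time until $S$ is empty, revealing the symbol at each removed position. A moment at which $|S|$ equals some $s_r$ is a *checkpoint*.

- Away from checkpoints, it removes a uniform position chosen by the shared randomness, and writes its symbol in $2t$ bits.
- At a checkpoint, it writes one bit saying whether $S$ is good for $a$. If $S$ is not good, it removes the least position and writes its symbol.
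- At a good checkpoint, it uses the following shorter description.

The decoder already knows all heavier stars and the stars $(w,1),\dots,(w,a-1)$. It also knows the symbols outside $S$ in star $(w,a)$, and those outside $S_{a'}$ in each star $(w,a')$ with $a'>a$. So it can run the algorithm from $\sigma$ on the deletions given by
$$(S_1',\dots,S_{a-1}',S,S_{a+1},\dots,S_k),$$
for every choice of $S'_1,\dots,S'_{a-1}$.

It lists the leaves that the output matches to the centre of $(w,a)$ with probability at least $1/(6p)$, when the $S_i'$ are drawn independently from $\nu$. Outputs that are not matchings are ignored. The list has at most $6p$ entries.

Since $S$ is good and $|S|\le p$, the list contains a true leaf $(j,x_{w,a,j})$ with $j\in S$. The encoder writes the index of the first such entry in $t+3$ bits and removes $j$. This saves $t-3$ bits.

Given the shared randomness, the code is prefix-free, so its expected length is at least the entropy of $x$. There are at most $WkT$ flag bits. Therefore
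$$b\ge(t-3)\,\mathbb E[\text{number of good checkpoints}]-WkT.\tag{5}$$

**The distribution at checkpoints.** Fix $x,w,S_{a+1},\dots,S_k$, and consider star $(w,a)$. Its expected number of checkpoints is at least $T/2$.

Condition also on $|S_a|$, and view $S_a$ as obtained from $[p]$ by uniform removals. Every removal at a size outside $\{s_1,\dots,s_T\}$ is then uniform. To reach a fixed set $S$ of size $s_r$, all earlier removals must miss $S$. The probability of reaching $S$ is thus at most
$$\prod_{\substack{s_r<j\le p\\ j\notin\{s_1,\dots,s_T\}}}\Big(1-\frac{s_r}j\Big)\le\binom p{s_r}^{-1}\prod_{d\ge1}(1-e^{-d/m})^{-1}\le e^{2m}\,T\,\nu(S).$$
The first inequality uses $s_{r+d}\ge e^{d/m}s_r$. For the second, the logarithm of the infinite product is
$$\sum_{i\ge1}\frac1{i(e^{i/m}-1)}\le m\sum_{i\ge1} i^{-2}\le2m.$$
So the expected number of checkpoints of this star that are not good is at most
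$$e^{2m}\,T\cdot\nu\{S: S\text{ is not good for }a\}.\tag{6}$$

**Counting good checkpoints.** We now average over $x$, a uniform $w$, and the shared randomness.

Suppose $k<72^2$. By (4) and Markov's inequality, $\Pr[\phi_a<1/6]\le2/5$. Also $e^{2m}<9/8$. By (6), each star has at least $T/2-9T/20=T/20$ good checkpoints in expectation.

Suppose $k\ge72^2$, so $e^{2m}=\sqrt k$. Call $a$ *alive* if $\phi_{a+1}\ge1/3$. This event is determined by $x,w,S_{a+1},\dots,S_k$. By (4) it has probability at least $1/2$, and
$$\sum_a\Pr[a\text{ is alive and }\phi_a<1/6]\le36\cdot\tfrac14=9.$$
By (6), the alive stars have at least $kT/4-9\sqrt k\,T\ge kT/8$ good checkpoints in expectation.

In both cases, summing over $w$ gives at least $WkT/20$ good checkpoints in expectation. By (5),
$$b\ge WkT\Big(\frac{t-3}{20}-1\Big)=\Omega(Wk\log(2k)\log^2n).\qquad∎$$

## 7. Proof of Theorem 3

We use a word RAM with multiplication. Hagerup, Miltersen and Pagh [9] construct a static dictionary on $s$ keys deterministically in $O(s\log s)$ time, with linear space and constant lookup time. Their construction uses precomputed constants that depend only on the word size.

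To support $O(k)$ insertions, keep the latest at most $\lceil\sqrt k\rceil$ keys in one such dictionary, rebuilt at each insertion. Keep the other keys in a second dictionary, rebuilt every $\lceil\sqrt k\rceil$ insertions. Lookups take constant time, and all the insertions together take time $O(k^{3/2}\log2k)$.

Say that $K\subseteq E$ *represents* an edge set $E$ if the following holds. For every set $X$ of at most $2k-2$ vertices and every $e\in E$ avoiding $X$, some edge of $K$ avoids $X$ and weighs at least as much as $e$. This relation is transitive, and it is preserved by adding the same edges to both sets. Exchanging one edge at a time shows that $K$ contains a maximum-weight $k$-matching of $E$, if one exists.

**Lemma 9.** Given at most $16k^2$ edges, a representing set of at most $8k^2$ edges can be computed deterministically in $O(k^2)$ time and space.

*Proof.* Maintain a partition of the edges into a heavy part $E_1$, a middle part $I$ and a light part $E_2$, ordered by weight with ties broken by name. Initially all edges are in $I$. We maintain two invariants:

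- A matching $M\subseteq E_1$ with $|M|<2k$ is maximal in $E_1$.
- If $E_2\ne\emptyset$, we have stored a $2k$-matching $M'\subseteq E_1\cup I$.

While $|I|>1$, split $I$ at its median. Greedily extend a copy of $M$ through the heavier half, stopping at $2k$ edges. If it reaches $2k$ edges, store it as $M'$ and move the lighter half to $E_2$. Otherwise, make it the new $M$ and move the heavier half to $E_1$. Both invariants are preserved.

Selection and lookups take $O(k^2)$ time in total, since $|I|$ halves in each iteration. Building a dictionary of matched vertices in each iteration takes $O(k^{3/2}\log^22k)=O(k^2)$ time in total.

At the end, keep $M'$, the set $I$, and the $2k$ heaviest edges at each vertex of $V(M)$ (all of them if there are fewer). These are at most $2k+1+(4k-2)2k\le8k^2$ edges. They are found by lookups and linear-time selection.

Let $e$ be a discarded edge avoiding $X$. If $e\in E_2$, some edge of $M'$ avoids $X$ and is at least as heavy. If $e\in E_1$, it has an end $v\in V(M)$. We kept $2k$ edges at $v$ that are at least as heavy as $e$, and one of them avoids $X$. ∎

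Split the stream into batches of $8k^2$ edges. While one batch arrives, apply Lemma 9 to a copy of the current representing set together with the previous batch. As in [2], spread this work evenly over the arrivals, at $O(1)$ operations each. At all times, the current representing set and the two buffered batches represent the whole graph and occupy $O(k^2)$ words. A query computes a maximum-weight $k$-matching among these edges. ∎
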